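# Exact symmetry-breaking transitions in unsupervised learning with any number of hidden units

Claude

*Autonomous unpublished manuscript*

**Abstract.** A restricted Boltzmann machine that learns correlated features is expected to break two symmetries as data accumulate: first the sign symmetry of its weights, then the permutation symmetry of its hidden units. For a student with a uniform prior, the first transition has been located only as an instability of replica-symmetric equations, and the second only numerically. Here, we treat both rigorously. We prove that the predicted critical data size is exact for every correlated teacher with finitely many hidden units. This holds even if the number $P$ of student hidden units diverges with the input dimension $N$, provided $P=o(\sqrt N)$. For fixed $P$, we solve the model in an interval above the transition. If the leading feature mode is non-degenerate, permutation symmetry holds exactly there, and we obtain the onset of the overlaps in closed form. For two weakly correlated features, and a student below its own spin-glass threshold, we prove that permutation symmetry then breaks continuously, and we compute the threshold to first order in the correlation. Unlike the first threshold, the second decreases with the number of hidden units.

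## 1. Introduction

How many unlabeled examples does a neural network need before it forms a concept? The restricted Boltzmann machine (RBM) makes this question precise: a teacher RBM generates data, and a student RBM samples its weights from the Bayesian posterior. With one hidden unit at inverse temperature $\beta$, learning starts through spontaneous symmetry breaking (SSB) at $\alpha_c=\beta^{-4}$ examples per input component [1]. Barra et al. conjectured that learning is insensitive to the number of hidden units, as long as this number is finite [2].

Hou, Wong and Huang [3] studied two hidden units whose true receptive fields have correlation $q$. For a student with a uniform prior, their replica calculation gives

$$\alpha_c=\frac{\beta^{-4}}{(1+|q|)(1+\tanh\beta^2|q|)}.\tag{1}$$

They also found numerically that SSB is followed by permutation symmetry breaking (PSB). The Bayes-optimal student was analyzed in [4]. The work closest to ours is that of Thériault, Tosello and Tantari [5], who extended (1) to any finite number of hidden units and observed the same sequence of transitions. These thresholds come from linearizing replica-symmetric equations. Linearization cannot exclude an earlier first-order transition, and replica symmetry is not guaranteed when the student's prior is wrong. Likelihood maximization, which is a different learning rule, is treated rigorously in [6], and transitions during gradient training are described in [7].

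Mismatched inference has been solved for convex spin-glass models [8–10]. The RBM posterior is bipartite and therefore non-convex, and for such models Chen and Issa cover sufficiently high temperatures [11]. To reach (1) for all $q\ne0$, we need the entire range $\alpha\beta^4<1$.

Here, we prove the threshold of [3, 5], extend it to a diverging number of student units, and determine what happens beyond it. The starting point is that the normalization of the RBM acts as a repulsion between hidden units. This reduces all global estimates to a single unit, so that the coupled units need to be solved only at small overlaps. For this we use Talagrand's cavity interpolation [12] and the passage from linear tilts to large deviations used in [10, 11].

## 2. Model definition and mean-field methods

### 2.1. Teacher and student with many hidden units

An RBM with receptive fields $\xi^1,\dots,\xi^P\in\{\pm1\}^N$ defines the distribution

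$$p_\beta(\sigma|\xi)=\frac1{Z(\xi)}\prod_{\mu=1}^P\cosh\frac{\beta\,\xi^\mu\cdot\sigma}{\sqrt N},\qquad \sigma\in\{\pm1\}^N .$$

The teacher has a fixed number $P_*$ of hidden units and inverse temperature $\beta_*$. Its weight vectors $\xi^*_i\in\{\pm1\}^{P_*}$, $i\le N$, are i.i.d. with second-moment matrix $Q_*$. It generates $M=\lfloor\alpha N\rfloor$ independent examples $\sigma^a$. The student has $P$ units, inverse temperature $\beta$ and a uniform prior. The partition function of its posterior is

$$\Omega=2^{-NP}\sum_\xi\prod_{a=1}^M2^Np_\beta(\sigma^a|\xi),\qquad F=\lim_{N\to\infty}N^{-1}\ln\Omega .$$

Limits are in probability over the teacher, the data and the posterior samples. We write "w.h.p." for "with probability tending to one".

An example can be generated by first drawing the teacher's hidden state $h_a^*\in\{\pm1\}^{P_*}$, and then independent $\sigma_i^a$ with means $\tanh(\beta_*h_a^*\cdot\xi_i^*/\sqrt N)$. The law of $h^*$ converges to the one proportional to $e^{\beta_*^2h\cdot Q_*h/2}$, whose second-moment matrix we call $C_*$. Let $\theta=\theta_1\ge\dots\ge\theta_d>0$ be the nonzero eigenvalues of $\beta_*^2Q_*C_*$. The singular value decomposition of $\beta_*C_*^{1/2}Q_*^{1/2}$ gives linear functions $u=u(\xi^*)$ and $v=v(h^*)$, with values in $\mathbb R^d$, such that

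$$\beta_*h^*\cdot\xi^*=v\cdot\Gamma u,\qquad \Gamma=\mathrm{diag}(\sqrt{\theta_j}),\qquad \mathbb E\,uu^T=\mathbb E\,vv^T=\mathbb 1 .$$

We call the $d$ components *modes*. In the proofs we condition on the $u_i$ and $v_a$, whose empirical laws converge.

We assume throughout that

$$\theta>\beta^2 .\tag{2}$$

This holds for every correlated teacher ($Q_*\ne\mathbb 1$) when $\beta\le\beta_*$, and in particular in the setting of [3]. Indeed, $P_*\theta/\beta_*^2\ge\mathbb E\,h^*\cdot Q_*h^*>P_*$, because exponential tilting strictly raises the mean of the non-constant function $h\cdot Q_*h$.

### 2.2. Repulsion between hidden units

Let $\sigma$ now denote the $M\times N$ data matrix. For one unit, with field $\xi\in\{\pm1\}^N$ and activities $h\in\{\pm1\}^M$, define

$$w(\xi,h)=2^{-N-M}\exp\Big(\frac{\beta}{\sqrt N}\,h\cdot\sigma\xi-\frac{M\beta^2}2\Big).$$

With $\Delta(\xi)=\ln(2^{-N}Z(\xi))-P\beta^2/2$, we have exactly

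$$\Omega=\sum_{\{\xi^\mu,h^\mu\}}e^{-M\Delta(\xi)}\prod_\mu w(\xi^\mu,h^\mu).\tag{3}$$

We write $\Omega(\mathcal A)$ and $w(\mathcal A)$ for sums restricted to a set $\mathcal A$. The order parameters are

$$x^\mu=\frac1N\sum_i\xi_i^\mu u_i,\qquad y^\mu=\frac1M\sum_ah_a^\mu v_a,\qquad R_{\mu\nu}=\frac{\xi^\mu\cdot\xi^\nu}N .$$

Let $X$ and $Y$ have rows $x^\mu$ and $y^\mu$, and put $O=(X,Y,(R_{\mu\nu})_{\mu<\nu})$. The matrix $X$ encodes all overlaps between student and teacher fields. Matrix norms are Frobenius norms.

For $h$ uniform on $\{\pm1\}^P$, we have $2^{-N}Z(\xi)=\mathbb E_h\prod_i\cosh(\beta h\cdot\xi_i/\sqrt N)$. The bounds $z^2/2-z^4/12\le\ln\cosh z\le z^2/2$ and Jensen's inequality give

$$-\frac{\beta^4P^2}{4N}\le\Delta(\xi)\le D(R):=\ln\mathbb E_h\exp\Big(\beta^2\sum_{\mu<\nu}R_{\mu\nu}h_\mu h_\nu\Big).\tag{4}$$

For fixed $P$, $\Delta=D(R)+O(1/N)$. The lower bound in (4) expresses the repulsion: coupling the units can raise the weight of a configuration by at most a factor $e^{O(P^2)}$.

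### 2.3. Cavity theory near the transition

Set $\kappa=\alpha\beta^4$, and let $w_0$ be $w$ with $\sigma$ replaced by a standard Gaussian matrix $g$. For $n$ units and conjugate parameters $\hat O=(\hat X,\hat Y,\hat R)$, with $\hat R$ symmetric and zero on the diagonal, define

$$\psi_N(\hat O)=\frac1N\mathbb E\ln\sum\prod_{\mu\le n}w_0(\xi^\mu,h^\mu)\,\exp\Big(N\hat X\cdot X+M\hat Y\cdot Y+N\sum_{\mu<\nu}\hat R_{\mu\nu}R_{\mu\nu}\Big).$$

Let $\zeta_k$ be a centered Gaussian vector with covariance $k$. Consider the single-site measures on $\{\pm1\}^n$ with weights

$$\exp\Big[\xi\cdot(\hat Xu+\sqrt\alpha\beta\zeta_k)+\tfrac12\xi\cdot\big(\hat R+\alpha\beta^2(S-k)\big)\xi\Big],\qquad \exp\Big[h\cdot(\hat Yv+\beta\zeta_r)+\tfrac{\beta^2}2h\cdot(R-r)h\Big].$$

The cavity equations are

$$R=\mathbb E\langle\xi\xi^T\rangle,\quad r=\mathbb E\langle\xi\rangle\langle\xi\rangle^T,\quad S=\mathbb E\langle hh^T\rangle,\quad k=\mathbb E\langle h\rangle\langle h\rangle^T.\tag{5}$$

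**Proposition 1.** Fix $n$ and $\kappa<1$. For small $\hat O$, (5) has a unique solution near $(\mathbb 1,0,\mathbb 1,0)$. Moreover, $\psi_N$ converges to a smooth function $\psi$ with $\psi(0)=0$ and

$$\nabla\psi=\big(\mathbb E\langle\xi\rangle u^T,\ \alpha\,\mathbb E\langle h\rangle v^T,\ (R_{\mu\nu})_{\mu<\nu}\big).$$

The overlap matrix of the fields in two replicas converges to $r$. The neighborhood is locally uniform, and $\psi$ is smooth, in $\alpha$ and in the teacher's parameters.

Take $n=P$. Let $I(O)$ be the local Legendre transform of $\psi$ for the pairing $\hat X\cdot X+\alpha\hat Y\cdot Y+\sum_{\mu<\nu}\hat R_{\mu\nu}R_{\mu\nu}$, and set

$$\Phi(O)=\alpha\beta\sum_\mu y^\mu\cdot\Gamma x^\mu-\alpha D(R)-I(O).$$

Fix a reference teacher. Call its modes with $\theta_j=\theta$ *critical*, and put $\delta_j=\alpha\beta^2\theta_j-1$.

**Proposition 2.** Fix $P$ and a sufficiently small neighborhood of $O=0$. Let $\alpha$ be within a sufficiently small distance $\varepsilon$ of $1/(\beta^2\theta)$, and let the teacher be within $\varepsilon$ of the reference one in a smooth family.

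(a) $F$ is the maximum of $\Phi$ on the neighborhood, and the posterior concentrates on the maximizers. Two samples near the same isolated maximizer have overlap matrix $r+o(1)$, where $r$ solves (5) at the conjugate point.

(b) Given the critical components of $X$, the maximizer of $\Phi$ in all other variables is unique and smooth. As a function of the critical components, the resulting value is

$$\varphi(X)=\frac12\sum_{\mu,j}\delta_j(x_j^\mu)^2-\frac14\mathcal V(X)+O(\varepsilon|X|^4+|X|^6),\tag{6}$$

where, with coefficients evaluated at the reference teacher,

$$\mathcal V(X)=\sum_\mu\Big[\frac{\mathbb E(x^\mu\!\cdot u)^4+\beta^2\theta\,\mathbb E(x^\mu\!\cdot v)^4}3+\beta^2(2+\beta^2)|x^\mu|^4\Big]+B\,|X^TX|^2,$$

$$B=\frac{\beta^2(1+\beta^2)^2}{\theta-\beta^2}.\tag{7}$$

The propositions are proved in Appendices B and C.

## 3. Results and discussion

We begin with the data size at which learning first occurs.

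**Theorem 1 (critical data size).** Assume (2), let $P=o(\sqrt N)$, and set

$$\alpha_c=\frac1{\beta^2\theta}<\beta^{-4}.$$

If $\alpha<\alpha_c$, then $N^{-1}\ln\Omega\to0$ and $|X|\to0$. If $\alpha_c<\alpha<\beta^{-4}$, then w.h.p. $N^{-1}\ln\Omega\ge c$ and $|X|^2\ge c$, for some constant $c>0$.

For the model of [3], $\theta=\beta^2(1+|q|)(1+\tanh\beta^2|q|)$, so (1) is exact for all $\beta$ and all $q\ne0$. For fixed $P$, the theorem proves the prediction of [5] under (2). It also shows that the student's width need not be finite.

Next, we describe the phase that appears at $\alpha_c$. Let $K_u$ and $K_v$ be the fourth moments of the first components of $u$ and $v$, and define

$$A=\tfrac13(K_u+\beta^2\theta K_v)+\beta^2(2+\beta^2).\tag{8}$$

**Theorem 2 (SSB phase).** Fix $P$, assume (2) and that $\theta$ is a simple eigenvalue, and let $\delta=\alpha/\alpha_c-1>0$ be sufficiently small. Choose the sign of each unit so that $x_1^\mu\ge0$. Then all $x^\mu$ converge to the same vector $\bar x$, and all $R_{\mu\nu}$ with $\mu\ne\nu$ converge to the same number $\bar R$. For two posterior samples $\xi,\xi'$, all overlaps $\xi^\mu\cdot\xi'^\nu/N$, including those with $\mu=\nu$, converge to the same number $\bar r$. Up to relative errors $O(\delta)$,

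$$\bar x_1^2=\frac{\delta}{A+PB},\qquad F=\frac{P\delta^2}{4(A+PB)},\qquad \bar R=(1+\beta^2)\bar x_1^2,\qquad \bar r=\frac{\theta\bar R}{\theta-\beta^2}.\tag{9}$$

The transition is therefore continuous, and permutation symmetry holds exactly on an interval of $\alpha$.

For the model of [3] with $q>0$, exchanging the teacher's units shows that $\bar x$ has no antisymmetric component. In the notation of [3], we obtain $q_1=q_2=r$ and $T_1=T_2=\tau_1=\tau_2=T$, with

$$T^2=\frac{(1+q)\,\delta}{2(A+2B)}+O(\delta^2),$$

$$A=\frac{2}{3(1+q)}+\frac{2\beta^4(1+q)}3+\beta^2(2+\beta^2),\qquad B=\frac{(1+\beta^2)^2}{(1+q)(1+\tanh\beta^2q)-1}.$$

Equation (9) shows that the threshold does not depend on $P$, but the performance does. The units share the feature equally, and the onset amplitude of each decays as $P^{-1/2}$. This holds even for a one-unit teacher when $\beta<\beta_*$. The one-to-one solution with idle extra units, favored at $\beta=\beta_*$ in [5], is then not the equilibrium state near $\alpha_c$.

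As a check, $\bar x_1^2/\bar r\to(\theta-\beta^2)/[\theta(1+\beta^2)]$ at the onset. This equals the squared accuracy $(\alpha\theta^2-1)/(\alpha\theta^2+\theta)$ of the top principal component [13] at $\alpha=\alpha_c$.

We now turn to PSB. Let the teacher have two distinct fields $\xi^{*1},\xi^{*2}$ with unbiased entries and correlation $q>0$, each carried by $m$ hidden units. The case $m=1$ is the teacher of [3]. Let $H$ be the sum of $m$ spins with weight $e^{\beta_*^2H^2/2}$, and define

$$\theta_0=\beta_*^2\,\mathbb EH^2,\qquad K=\frac{\mathbb EH^4}{(\mathbb EH^2)^2},\qquad \alpha_0=\frac1{\beta^2\theta_0},\qquad \gamma=1+\theta_0 .$$

Assume $\theta_0>\beta^2$. This means $\beta<\beta_*$ if $m=1$, and it includes $\beta=\beta_*$ if $m\ge2$. The two modes are $u_\pm\propto\xi^{*1}\pm\xi^{*2}$, so a unit distinguishes the two features when $x_-^\mu\ne0$. Evaluate (7) and (8) with $\theta=\theta_0$, $K_u=1$ and $K_v=K$, and put

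$$A'=\frac{2+\beta^2\theta_0(3-K)}6,\qquad s_*=\gamma\,\frac{2A+PB}{2A'+PB}.$$

**Theorem 3 (PSB threshold).** Fix $P\ge2$ and $s_1>s_*$. For all sufficiently small $q>0$, there are two thresholds

$$\alpha_c=\alpha_0\big[1-\gamma q+O(q^2)\big],\qquad \alpha_{\rm PSB}=\alpha_0\big[1+s_*q+O(q^2)\big]\tag{10}$$

with the following properties.

(a) For $\alpha_c<\alpha\le\alpha_{\rm PSB}$, all the symmetry statements of Theorem 2 hold, with $\bar x_+>0$ and $\bar x_-=0$.

(b) For $\alpha_{\rm PSB}<\alpha\le\alpha_0(1+s_1q)$, w.h.p. $X$ stays a positive distance from every matrix whose rows agree up to sign, and $\sum_\mu(x_-^\mu)^2$ stays away from zero. Near the threshold, this sum is of order $\alpha-\alpha_{\rm PSB}$.

(c) If $P$ is even and $\alpha=\alpha_0(1+sq)$ with fixed $s>s_*$, half of the units are closer to each feature.

We have $A'>0$ by Lebowitz's inequality $K\le3$ [14]. Also,

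$$A-A'=\tfrac12\beta^2\theta_0(K-1)+\beta^2(2+\beta^2)>0.$$

Hence $s_*>\gamma$, and $s_*$ decreases strictly to $\gamma$ as $P$ grows. At small $q$, a wider student starts learning at the same data size but separates the features earlier. In this regime there is also no intermediate phase in which only the student's permutation symmetry is broken (the phase $\mathrm{PSB_s}$ of [3]).

Theorem 3 does not cover $m=1$ with $\beta=\beta_*$. For that case, a standard consistency argument shows that PSB does eventually occur.

**Proposition 3.** Consider the model of [3] with $|q|<1$. For every $\eta>0$ and all sufficiently large $\alpha$, a posterior sample is w.h.p. within Hamming distance $\eta N$ of a signed permutation of the teacher's fields.

Together with Theorems 1 and 2, this proves that the random-guess, symmetric and permutation-broken regimes of [3] all occur, for every $\beta$ and every $0<|q|<1$.

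## 4. Summary

We have analyzed, without a replica assumption, an RBM that learns correlated features from a uniform prior. There are three contributions.

(i) The critical data size $1/(\beta^2\theta)$ is exact, and it persists for $P=o(\sqrt N)$.

(ii) Above it lies an exactly permutation-symmetric phase, whose onset law (9) depends explicitly on $P$.

(iii) For weakly correlated features, PSB is continuous and occurs at the data size (10), which decreases with $P$.

Several questions remain open. The interval in Theorem 2 and the range of $q$ in Theorem 3 are not explicit, and they may depend on $P$. Apart from Proposition 3, we do not treat $\alpha\beta^4\ge1$, where spin-glass order can appear. In particular, we have not located the PSB lines of [3] for a two-unit teacher at equal temperatures.

## Appendix A. Moment estimates for one hidden unit

Let $\kappa<1$. The constants $c,C$ are locally uniform in the parameters. For two configurations, put $U=\xi\cdot\xi'/N$ and $V=h\cdot h'/M$.

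If a sign $\sigma$ has mean $\bar\sigma=O(N^{-1/2})$ and $t=O(N^{-1/2})$, then $\ln\mathbb Ee^{t\sigma}=t\bar\sigma+t^2/2+O(N^{-2})$. Summing over the $MN$ entries gives

$$\mathbb Ew=2^{-N-M}e^{M\beta y\cdot\Gamma x+O(1)},\qquad \mathbb E\,ww'=\mathbb Ew\;\mathbb Ew'\;e^{M\beta^2UV+O(1)}.\tag{A1}$$

Under the uniform measure, the bound $\cosh z\le e^{z^2/2}$ shows that $\sqrt Nx$, $\sqrt My$, $\sqrt NU$ and $\sqrt MV$ are sub-Gaussian with variance parameter $1+o(1)$. Summing (A1) over $h$ produces at most $C\exp[N(\alpha\beta^2\theta+o(1))|x|^2/2]$. Therefore

$$\mathbb E\sum w\,e^{tN|x|^2/2}\le C\qquad\text{whenever }\alpha\beta^2\theta+t<1.\tag{A2}$$

Next, $M\beta^2|UV|\le\sqrt\kappa\,(NU^2+MV^2)/2$. With $c_0=(1-\sqrt\kappa)/4$, this gives

$$\mathbb E_{\rm unif}\exp\big[M\beta^2UV+c_0(NU^2+MV^2)\big]\le C.\tag{A3}$$

This is the usual second-moment bound for the bipartite spin glass [15].

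**Lemma 1.** Let $\mathcal B=\{N|x|^2\le4d,\ M|y|^2\le4d\}$, and let $\langle\cdot\rangle_{\mathcal B}$ be the Gibbs average of $w$ on $\mathcal B$. Then $f=\ln w(\mathcal B)$ and $\mathcal Y=\langle NU^2+MV^2\rangle_{\mathcal B}$ are bounded in $L^1$.

*Proof.* The set $\mathcal B$ has uniform probability at least $1/4$, and $M\beta y\cdot\Gamma x=O(1)$ on it. Put $W=\sum_{\mathcal B\times\mathcal B}ww'e^{c_0(NU^2+MV^2)}$. By (A1) and (A3), $c\le\mathbb Ew(\mathcal B)\le C$ and $\mathbb Ew(\mathcal B)^2\le\mathbb EW\le C$.

The Paley–Zygmund inequality gives $\mathbb P(f\ge-C)\ge c$. Chebyshev's inequality then gives $|\mathbb Ef|\le C+C\sqrt{\mathrm{Var}f}$. By Jensen's inequality $c_0\mathcal Y\le\ln W-2f$, so

$$\mathbb E\mathcal Y\le C+C\sqrt{\mathrm{Var}f}.$$

Flipping $\sigma_i^a$ changes $f$ by $\pm2\beta\langle h_a\xi_i\rangle_{\mathcal B}/\sqrt N+O(1/N)$. The Efron–Stein inequality therefore gives

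$$\mathrm{Var}f\le C+CM\,\mathbb E\langle UV\rangle_{\mathcal B}\le C+C\,\mathbb E\mathcal Y.$$

The two displays bound $\mathrm{Var}f$, and hence $\mathbb E\mathcal Y$ and $\mathbb E|f|$. ∎

The same estimates hold for $w_0$, with $\Gamma=0$ and the Gaussian Poincaré inequality in place of Efron–Stein.

**Lemma 2.** If $P=o(\sqrt N)$, then w.h.p. $\Omega\ge e^{-o(N)}\sum w\ge e^{-o(N)}$.

*Proof.* Choose $\omega_N\to\infty$ with $\omega_NP^2/N\to0$. By Lemma 1, w.h.p. $w(\mathcal B)\ge1/N$ and $\langle U^2\rangle_{\mathcal B}\le\omega_N/N$.

Fix the first unit arbitrarily, and draw the others independently from $\langle\cdot\rangle_{\mathcal B}$. Since $|\langle\xi\xi^T\rangle_{\mathcal B}|=N\langle U^2\rangle_{\mathcal B}^{1/2}$, the mean of $|R-\mathbb 1|^2$ is at most

$$P^2\langle U^2\rangle_{\mathcal B}+2P\langle U^2\rangle_{\mathcal B}^{1/2}=o(1).$$

Decoupling [16, Theorem 6.1.1] and comparison with Gaussian variables give

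$$D(R)\le-\tfrac12\ln\det\big[\mathbb 1-4\beta^4(R-\mathbb 1)^2\big].$$

The right side tends to zero with $|R-\mathbb 1|$, uniformly in $P$. By (4), $M\Delta\le o(N)$ with probability at least $1/2$ over the draw. Hence $\Omega\ge\frac12N^{-P}e^{-o(N)}\sum w$. ∎

**Lemma 3.** Fix $P$ and $\eta>0$. If $\alpha\beta^2\theta$ is close enough to $1$, then w.h.p. $\Omega(|O|>\eta)\le e^{-cN}$.

*Proof.* Let $|\alpha\beta^2\theta-1|\le\varepsilon$. Define $G_u(x)=\mathbb E[(x\cdot u)^2/2-\ln\cosh(x\cdot u)]$, which is positive for $x\ne0$, and define $G_v$ in the same way. By the Chernoff bound with tilt $x$, a small ball around $x$ has uniform probability at most $e^{-N(|x|^2/2+G_u(x))}$, up to an arbitrarily small error in the exponent. The analogous bound holds for $y$. Moreover,

$$\alpha\beta\,y\cdot\Gamma x\le\sqrt{1+\varepsilon}\,(|x|^2+\alpha|y|^2)/2,$$

and $x,y$ are bounded. A finite covering, (A1) and Markov's inequality give, w.h.p.,

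$$\sum w\le e^{C\varepsilon N},\qquad w(|x|+|y|>\eta')\le e^{(C\varepsilon-c(\eta'))N}.$$

Now take two units with $|x|+|y|\le\eta'$. By (A1) and (A3), the pairs with $|U|>\eta''$ have mean total weight at most $Ce^{(C\eta'^2-c_0\eta''^2)N}$.

Choose $\eta''\ll\eta$, then $\eta'\ll\eta''$, and finally $\varepsilon$. The lemma follows from (3), the lower bound in (4), and a union bound over units and pairs. ∎

## Appendix B. Derivation of the cavity equations

We prove Proposition 1.

*Solution of (5).* Gaussian integration by parts shows that the right sides of (5) are smooth up to the boundary of the convex set $r,k\succeq0$. They therefore extend smoothly across it [17].

At $\hat O=0$, the point $(\mathbb 1,0,\mathbb 1,0)$ is fixed. The linearization there is

$$(dR,dr)=\alpha\beta^2(dS,dk),\qquad (dS,dk)=\beta^2(dR,dr),$$

where the diagonals of $R$ and $S$ stay equal to one. In the norm $(|dR|^2+|dr|^2+\alpha|dS|^2+\alpha|dk|^2)^{1/2}$, this linear map has norm $\sqrt\kappa<1$. For small $\hat O$, the iteration is thus a local contraction that preserves $r,k\succeq0$. Its fixed point is smooth in all parameters by the implicit function theorem.

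*The overlaps are small.* Let $\nu=\mathbb E\langle\cdot\rangle$ refer to the tilted model, and let $\xi_i^\ell,h_a^\ell\in\{\pm1\}^n$ be the spins in replica $\ell$. Define

$$U^{\ell\ell'}=\frac1N\sum_i\xi_i^\ell(\xi_i^{\ell'})^T,\qquad V^{\ell\ell'}=\frac1M\sum_ah_a^\ell(h_a^{\ell'})^T.$$

Let $\tilde U^{\ell\ell'}$ be $U^{\ell\ell'}-R$ if $\ell=\ell'$, and $U^{\ell\ell'}-r$ otherwise. Define $\tilde V$ likewise, using $S$ and $k$.

At $\hat O=0$, all units are independent samples from $w_0$. By (A3) and Lemma 1, an overlap between distinct samples exceeds a given $\eta>0$ with Gibbs probability at most $e^{-c\eta^2N}$, w.h.p. The tilt changes such probabilities by at most $e^{C|\hat O|N}$. So, for $|\hat O|$ small in terms of $\eta$, all $|\tilde U^{\ell\ell'}|$ and $|\tilde V^{\ell\ell'}|$ are at most $\eta$ with $\nu$-probability tending to one.

*The overlaps concentrate.* Fix a visible site $i$. Replace its interaction $\beta N^{-1/2}\sum_ag_{ai}\,\xi_i\cdot h_a$ by $\sqrt\tau$ times itself, plus

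$$\sqrt{(1-\tau)\alpha}\,\beta\,\xi_i\cdot\zeta_k+\tfrac12(1-\tau)\alpha\beta^2\,\xi_i\cdot(S-k)\xi_i .$$

Call the resulting average $\nu_\tau$, so that $\nu_1=\nu$. Under $\nu_0$, site $i$ is independent of the rest and has the single-site law with $u=u_i$.

Put $J_{\ell\ell'}=\xi_i^\ell\cdot\tilde V^{\ell\ell'}\xi_i^{\ell'}$. For a bounded function $f$ of $p$ replicas, Gaussian integration by parts gives, up to $O(1/N)$,

$$\nu_\tau'(f)=\frac{\alpha\beta^2}2\nu_\tau\Big[f\Big(\sum_{\ell,\ell'\le p}J_{\ell\ell'}-2p\sum_{\ell\le p}J_{\ell,p+1}-pJ_{p+1,p+1}+p(p+1)J_{p+1,p+2}\Big)\Big].\tag{B1}$$

The $J$ are bounded, so Grönwall's lemma gives $\nu_\tau(|f|)\le C\nu(|f|)+o(1)$. Let $\rho=\max_{\ell,\ell'\le6}|\tilde V^{\ell\ell'}|$. For $p\le2$, applying (B1) once or twice gives

$$|\nu(f)-\nu_0(f)|\le C\nu(|f|\rho)+o(1),\qquad |\nu(f)-\nu_0(f)-\nu_0'(f)|\le C\nu(|f|\rho^2)+o(1).\tag{B2}$$

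Let $r(u)$ denote the expression for $r$ in (5) before averaging over $u$. Take

$$f=\big(\xi^1_{i\mu}\xi^2_{i\mu'}-r_{\mu\mu'}(u_i)\big)\,\tilde U^{12}_{\mu\mu'},$$

with site $i$ omitted from $\tilde U$. The omission costs $O(1/N)$, and it makes $\nu_0(f)=0$.

Each term of $\nu_0'(f)$ is a single-site coefficient times an average $\nu_0(\tilde U\tilde V)$. At $\hat O=0$, the single-site spins are independent signs. Only $J_{12}$ and $J_{21}$ then contribute, and they give $\alpha\beta^2\nu_0(\tilde U^{12}_{\mu\mu'}\tilde V^{12}_{\mu\mu'})$. For small $\hat O$, every coefficient is within $\eta$ of its value at zero. The off-diagonal entries of $\tilde U^{11}$ are treated in the same way, with $J_{11}$ contributing, and its diagonal entries vanish.

Let $\mathcal E_U^2=\nu(|\tilde U^{11}|^2+|\tilde U^{12}|^2)$, and define $\mathcal E_V$ similarly. Average over $i$ and sum over entries. Then use (B2), the Cauchy–Schwarz inequality and $\nu(\rho>\eta)\to0$ to obtain

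$$\mathcal E_U^2\le(\alpha\beta^2+C\eta)\,\mathcal E_U\mathcal E_V+o(1).$$

The same argument at a hidden site gives

$$\mathcal E_V^2\le(\beta^2+C\eta)\,\mathcal E_U\mathcal E_V+o(1).$$

Here $C$ does not depend on $\eta$. Since $\kappa<1$, we can choose $\eta$ so that the product of the two coefficients is less than one. It follows that $\mathcal E_U,\mathcal E_V\to0$.

By (B2), $\nu(\xi_i)=\nu_0(\xi_i)+o(1)$, and likewise for $h_a$. Thus $\nabla\psi_N$ converges boundedly to the stated expression. Lemma 1 and Jensen's inequality give $\psi_N(0)\to0$, and integrating the gradient completes the proof. ∎

## Appendix C. Derivation of the free energy function

We prove Proposition 2.

*Expansion of $\psi$.* Give $\hat X$ and $\hat Y$ weight one, and $\hat R$ weight two. The global sign symmetry removes all terms of odd weight from $\psi$. At weight two, (5) reads

$$r=\hat X\hat X^T+\alpha\beta^2k,\qquad k=\hat Y\hat Y^T+\beta^2r,$$

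and, off the diagonal,

$$R=\hat X\hat X^T+\hat R+\alpha\beta^2S,\qquad S=\hat Y\hat Y^T+\beta^2R.$$

With $\hat e=\hat X\hat X^T+\alpha\beta^2\hat Y\hat Y^T$, the solution is

$$r=\frac{\hat e}{1-\kappa},\qquad R_{\mu\nu}=\frac{\hat e_{\mu\nu}+\hat R_{\mu\nu}}{1-\kappa}\quad(\mu\ne\nu).\tag{C1}$$

The couplings in the two single-site measures are then $\hat R/(1-\kappa)$ and $\beta^2\hat R/(1-\kappa)$. Expanding the magnetizations to weight three gives

$$x^\mu=\hat x^\mu-\tfrac13\mathbb E[u(\hat x^\mu\!\cdot u)^3]-(r_{\mu\mu}-|\hat x^\mu|^2)\hat x^\mu+\frac{1}{1-\kappa}\sum_\nu\hat R_{\mu\nu}\hat x^\nu,$$

$$y^\mu=\hat y^\mu-\tfrac13\mathbb E[v(\hat y^\mu\!\cdot v)^3]-\beta^2r_{\mu\mu}\hat y^\mu+\frac{\beta^2}{1-\kappa}\sum_\nu\hat R_{\mu\nu}\hat y^\nu.$$

Integrating, we find up to weight six

$$\psi=\sum_\mu\Big[\frac{|\hat x^\mu|^2+\alpha|\hat y^\mu|^2}2-\frac{\mathbb E(\hat x^\mu\!\cdot u)^4+\alpha\mathbb E(\hat y^\mu\!\cdot v)^4}{12}+\frac{|\hat x^\mu|^4}4-\frac{\hat e_{\mu\mu}^2}{4(1-\kappa)}\Big]+\sum_{\mu<\nu}\frac{\hat R_{\mu\nu}^2+2\hat R_{\mu\nu}\hat e_{\mu\nu}}{2(1-\kappa)}.$$

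The Hessian at zero is positive definite, so $I$ is well defined and smooth near zero. Put $e=XX^T+\alpha\beta^2YY^T$. At leading order, the Legendre transform sets $\hat X=X$, $\hat Y=Y$ and $\hat R_{\mu\nu}=(1-\kappa)R_{\mu\nu}-e_{\mu\nu}$. Also, $\alpha D=\frac\kappa2\sum_{\mu<\nu}R_{\mu\nu}^2$ at this order. Therefore, up to weight six,

$$\begin{aligned}\Phi=\sum_\mu\Big[&\alpha\beta\,y^\mu\!\cdot\Gamma x^\mu-\frac{|x^\mu|^2+\alpha|y^\mu|^2}2-\frac{\mathbb E(x^\mu\!\cdot u)^4+\alpha\mathbb E(y^\mu\!\cdot v)^4}{12}-\frac{e_{\mu\mu}^2-|x^\mu|^4}4\Big]\\&-\frac{\kappa\,|e|^2}{4(1-\kappa)}-\frac12\sum_{\mu<\nu}(R_{\mu\nu}-e_{\mu\nu})^2.\end{aligned}\tag{C2}$$

*Proof of (b).* By (C2), near the origin $\Phi$ is strictly concave jointly in $Y$, $R$ and the non-critical components of $X$. Its maximizer in these variables is therefore unique and smooth, and it respects every symmetry of $\Phi$. It satisfies

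$$y^\mu=\beta\Gamma x^\mu+O(|X|^3),\qquad R_{\mu\nu}=e_{\mu\nu}+O(|X|^4),$$

and the non-critical components of $X$ are $O(|X|^3)$. At $\alpha\beta^2\theta=1$ we have, to leading order, $e=(1+\beta^2)XX^T$. At the same point, $\alpha\beta^4\theta^2=\beta^2\theta$ and $\kappa/(1-\kappa)=\beta^2/(\theta-\beta^2)$. Substituting these into (C2) gives (6).

*Proof of (a).* First we replace the data by Gaussian variables using Lindeberg's method, as is done for mismatched models in [9]. Let $f$ be the logarithm of the sum (3) restricted to a deterministic set. Its $j$-th derivative in one data entry is $O(N^{-j/2})$ for $j\le3$. The variables $\sigma_i^a$ and $\mathbb E\sigma_i^a+g_{ai}$ have equal means, variances that differ by $O(1/N)$, and bounded third moments. Replacing all entries therefore changes $\mathbb Ef$ by $O(\sqrt N)$. In both models $\mathrm{Var}f=O(N)$. After the replacement, $w=w_0\,e^{M\beta y\cdot\Gamma x+O(1)}$.

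By Gaussian concentration, the tilted free energies converge in probability to $\psi$. Since $\psi$ is differentiable, Chernoff's bound shows that each tilted measure concentrates exponentially at the point $O$ conjugate to $\hat O$. Removing the tilt, the $\prod w_0$-weight of a ball of radius $\epsilon$ around $O$ is $e^{-N(I(O)+O(\epsilon)+o(1))}$. Thus, for every $\kappa<1$ and every small $O$,

$$N^{-1}\ln\Omega\big(\text{ball of radius }\epsilon\text{ around }O\big)=\Phi(O)+O(\epsilon)+o(1).\tag{C3}$$

Lemmas 2 and 3 show that the complement of the neighborhood has exponentially small posterior mass. A finite covering now gives $F=\max\Phi$ and concentration on the maximizers.

For two samples, apply Proposition 1 with $n=2P$. Give each block of $P$ units the parameters $\hat O$, and couple the blocks by a small matrix. At zero coupling, the blocks are two replicas, so the gradient of $\psi$ in the coupling is $r$. Consequently, a deviation of their overlap from $r$ by more than $\eta$ costs a factor $e^{-c(\eta)N}$.

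Restrict both samples to a ball of radius $\epsilon\ll c(\eta)$ around the maximizer. Removing the tilt and restoring the data changes relative weights by at most $e^{(C\epsilon+o(1))N}$. The deviation therefore remains exponentially unlikely. ∎

## Appendix D. Derivation of the critical data size and the SSB phase

*Proof of Theorem 1.* Fix $t<1-\alpha\beta^2\theta$. By (A2), w.h.p. $\sum w\,e^{tN|x|^2/2}\le N$. By (3) and (4), for every set $\mathcal A$,

$$\Omega(\mathcal A)\le e^{CP^2}N^P\sup_{\mathcal A}e^{-tN|X|^2/2}.\tag{D1}$$

The prefactor is $e^{o(N)}$.

If $\alpha<\alpha_c$, take $t>0$. Then (D1) gives $\Omega\le e^{o(N)}$ and $\Omega(|X|^2\ge\eta)\le e^{-t\eta N/2+o(N)}$. Lemma 2 completes this case.

If $\alpha_c<\alpha<\beta^{-4}$, consider a single unit. Take $x$ along the first mode and $y=\beta\Gamma x$. By (C2),

$$\Phi=(\alpha\beta^2\theta-1)|x|^2/2+O(|x|^4),$$

which is positive for small $x\ne0$. By (C3) with $P=1$, $\sum w\ge e^{cN}$ w.h.p. Lemma 2 then gives $\Omega\ge e^{cN-o(N)}$ for every $P=o(\sqrt N)$. Taking $t=-\alpha\beta^2\theta$ in (D1) gives $\Omega(|X|^2\le\eta)\le e^{\alpha\beta^2\theta\eta N/2+o(N)}$. For small $\eta$, this is negligible compared with $\Omega$. ∎

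*Proof of Theorem 2.* There is one critical mode, and $\varphi$ is even in each $x_1^\mu$. It is therefore a smooth function of the variables $z_\mu=(x_1^\mu)^2$ [17], with

$$\varphi=\frac\delta2\sum_\mu z_\mu-\frac A4\sum_\mu z_\mu^2-\frac B4\Big(\sum_\mu z_\mu\Big)^2+O(\delta|z|^2+|z|^3).$$

This function is strictly concave for small $z$ and $\delta$, so its maximizer is unique. By permutation invariance, all $z_\mu$ are exactly equal. Their common value is $\delta/(A+PB)+O(\delta^2)$. By uniqueness in Proposition 2(b), the remaining components of $O$ are permutation symmetric too, and so is $\hat O$.

It remains to identify $r$. Consider the permutation-invariant quadruples $(R,r,S,k)$ in which all entries of $r$ are equal and all entries of $k$ are equal. For such a quadruple, $\zeta_r$ and $\zeta_k$ each have equal components. Both single-site measures are then exchangeable, so the iteration of (5) preserves this closed set. The unique fixed point lies in it, and hence all entries of $r$ coincide. The expansions (9) follow from (C1) and (C2). ∎

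## Appendix E. Derivation of the permutation symmetry breaking

*Proof of Theorem 3.* Let $H_1,H_2$ be the summed activities of the teacher's two groups. Their weight is $e^{\beta_*^2(H_1^2+H_2^2+2qH_1H_2)/2}$. The hidden modes are $v_\pm\propto H_1\pm H_2$, and

$$\theta_\pm=\tfrac12\beta_*^2(1\pm q)\,\mathbb E(H_1\pm H_2)^2=\theta_0\big[1\pm\gamma q+O(q^2)\big].$$

This gives $\alpha_c$. Apply Proposition 2 with the $q=0$ teacher as reference, so that both modes are critical. The function $\varphi$ is invariant under permutations and sign flips of the units. It is also invariant under the simultaneous reversal of all $x_-^\mu$, which exchanges the two features.

At $q=0$,

$$\mathbb E(x\cdot v)^4=K|x|^4+\tfrac12(3-K)(x_+^2-x_-^2)^2,$$

and the same holds for $u$ with $K=1$. Set

$$\alpha=\alpha_0(1+sq),\qquad X=\sqrt q\,Z,\qquad z_\mu=(Z_+^\mu)^2,\qquad z'_\mu=(Z_-^\mu)^2.$$

By (6), $\varphi/q^2=L_s(Z)+O(q)$, together with all derivatives, on compact sets, where

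$$\begin{aligned}L_s=\sum_\mu\Big[&\frac{(s+\gamma)z_\mu+(s-\gamma)z'_\mu}2-\frac{A(z_\mu+z'_\mu)^2+A'(z_\mu-z'_\mu)^2}4\Big]\\&-\frac B4\Big[\Big(\sum_\mu z_\mu\Big)^2+\Big(\sum_\mu z'_\mu\Big)^2\Big]-\frac B2(Z_+\cdot Z_-)^2.\end{aligned}$$

The quartic term of (6) keeps the maximizers of $\varphi$ bounded in $Z$. As $q\to0$, they approach the maximizers of $L_s$, uniformly for $s\in[-2\gamma,s_1]$.

Put $A_+=A+A'+PB$ and $A_-=A-A'$, so that $A_+>A_->0$. Without its last term, $L_s$ is strictly concave and permutation invariant in $(z,z')$. Define

$$\bar z=\frac{\max(s+\gamma,0)}{A_+},\qquad \lambda(s)=s-\gamma-A_-\bar z.$$

The function $\lambda$ is strictly increasing, and it vanishes at $s=\gamma(A_++A_-)/(A_+-A_-)=s_*$. For $s\le s_*$, concavity shows that the maximizers of $L_s$ are exactly the points with $z_\mu=\bar z$ and $Z_-=0$. At these points, the Hessian in $Z_-$ is

$$\lambda(s)\mathbb 1-BZ_+Z_+^T.\tag{E1}$$

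We consider three ranges of $s$. The number $\eta>0$ is fixed by the first range, and $q$ is then taken small.

*The range $|s-s_*|\le\eta$.* Fix signs so that all $Z_+^\mu>0$. At $s=s_*$, the Hessian of $L_s$ at the maximizer is negative definite in $Z_+$. By (E1), its kernel is $\mathcal K=\{Z_-:\sum_\mu Z_-^\mu=0\}$.

For $(s,q)$ near $(s_*,0)$, maximize $\varphi/q^2$ over the complementary variables. This leaves a smooth function of $\omega\in\mathcal K$ that is even and permutation invariant. Invariant quadratic forms on $\mathcal K$ are multiples of $|\omega|^2$, so the function has the form

$$\text{const}+\tfrac12\lambda(s,q)|\omega|^2-\mathcal Q_{s,q}(\omega)+O(|\omega|^6),\qquad \lambda(s,q)=\lambda(s)+O(q),$$

with $\mathcal Q_{s,q}$ a quartic form. At $s=s_*$, strict concavity in $(z,z')$ gives $L_s\le\max L_s-c|Z_-|^4$. Hence $\mathcal Q_{s,q}\ge c|\omega|^4$ at $(s_*,0)$, and nearby with a smaller $c$.

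Since $\partial_s\lambda>0$, the equation $\lambda(s,q)=0$ has a unique solution $s=s_*+O(q)$. This defines $\alpha_{\rm PSB}$.

For $\lambda\le0$, the unique maximizer is $\omega=0$. Uniqueness of the eliminated variables then forces $Z_-=0$ and equal $Z_+^\mu$. For $\lambda>0$, every maximizer has $|\omega|^2$ of order $\lambda$. The $Z_-^\mu$ are then not all equal, while all $Z_+^\mu$ are positive. So the rows of $X$ do not agree up to sign.

*The range $s\le s_*-\eta$.* Here (E1) is uniformly negative definite. Near the maximizers, $\varphi$ is therefore strictly concave and even in $Z_-$, which forces $Z_-=0$. On this subspace, the concavity argument of Theorem 2 shows that all $z_\mu$ are equal. They are positive exactly when $\alpha>\alpha_c$. In every symmetric case, the statements about $R$ and $r$ follow as in Theorem 2.

*The range $s\ge s_*+\eta$.* No maximizer of $L_s$ has $Z_-=0$, because (E1) is positive on vectors orthogonal to $Z_+$. Nor can all rows equal one vector $(Z_+^1,Z_-^1)$ up to sign:

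- If $Z_+^1Z_-^1\ne0$, reversing $Z_-^1$ for that unit alone strictly decreases $(Z_+\cdot Z_-)^2$.
- If $Z_+^1=0$, exchanging the two columns strictly increases $L_s$.

By compactness, both properties pass to the maximizers of $\varphi$ for small $q$. This proves (a) and (b).

For (c), the concave part of $L_s$ is maximized at $z_\mu=z>0$ and $z'_\mu=z'>0$, where

$$A_+z+A_-z'=s+\gamma,\qquad A_-z+A_+z'=s-\gamma.$$

The last term of $L_s$ vanishes exactly when half of the products $Z_+^\mu Z_-^\mu$ are positive, which is possible for even $P$. The sign of $x_+^\mu x_-^\mu$ determines which feature is closer to unit $\mu$. ∎

*Proof of Proposition 3.* We use the Hellinger argument for posterior consistency [18]. Let $\mathcal A$ be the set of $\xi$ farther than $\eta N$ from every signed permutation of $\xi^*$, and let

$$\mathcal H(\xi)=\sum_\sigma\sqrt{p_\beta(\sigma|\xi)\,p_\beta(\sigma|\xi^*)}.$$

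Bound the posterior's denominator below by its $\xi^*$ term. The expected square root of the posterior mass of $\mathcal A$ is then at most $4^N\max_{\mathcal A}\mathcal H^M$. It suffices to show that $\max_{\mathcal A}\mathcal H$ stays bounded away from one.

Suppose instead that $\mathcal H(\xi)\to1$ along a sequence in $\mathcal A$. Pass to a subsequence on which the normalized Gram matrix of $(\xi^1,\xi^2,\xi^{*1},\xi^{*2})$ converges to $\mathcal G$. Project $\sigma/\sqrt N$ on these four vectors. Under either machine, the limit law is a Gaussian mixture with covariance $\mathcal G$ and positive weights. The means are $\beta\mathcal G(h,0)$ for the student and $\beta\mathcal G(0,h')$ for the teacher, with $h,h'\in\{\pm1\}^2$.

The two limit laws coincide, so the two sets of means coincide. An identity $\mathcal G(h,0)=\mathcal G(0,h')$ implies

$$|h_1\xi^1+h_2\xi^2-h'_1\xi^{*1}-h'_2\xi^{*2}|^2=o(N).$$

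Thus the four vectors $\pm\xi^1\pm\xi^2$ match the four vectors $\pm\xi^{*1}\pm\xi^{*2}$, which are distinct because $|q|<1$. It follows that $\xi$ is within Hamming distance $o(N)$ of a signed permutation of $\xi^*$, a contradiction. ∎
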